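\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\arith}{L_{\mathrm{AP}}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Arithmetic progressions in thick sets]{Arithmetic progressions in thick sets: Sharp bounds, dimension estimates, and continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
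Variants of Schmidt's game produce long arithmetic progressions in fractal sets, but their length falls short of the predicted one by a logarithm. We consider the following questions:
\begin{itemize}
\item How long can a progression in the middle-$\epsilon$ Cantor set be?
\item How long a progression must a compact set of Newhouse thickness $\tau$ contain?
\item How long can a progression of numbers in $(0,1)$ with partial quotients at most $n$ be?
\end{itemize}
We prove that the answers to the first two questions are $1/\epsilon$ and $\tau$, up to absolute constants. This removes the logarithm from bounds of Broderick--Fishman--Simmons, Chaika, and Yavicoli. For the third question we improve the known lower and upper bounds from $n/\log n$ and $n^2$ to $n$ and $n^{7/4}$. The lower bounds come from an incidence estimate in the plane of all progressions. If the common difference is prescribed, the logarithm cannot in general be removed.
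\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\arith(S)$ be the supremum of the lengths of the arithmetic progressions with nonzero common difference in a set $S\subset\R$. We write $A\lesssim B$ if $A\leq CB$ for an absolute constant $C$, and $A\asymp B$ if also $B\lesssim A$. This paper is about three questions, of which the first two come from Broderick, Fishman, and Simmons \cite{BFS}.

\begin{question}\label{q1}
For $0<\epsilon<1$, the \emph{middle-$\epsilon$ Cantor set} $M_\epsilon$ is the attractor of the maps $x\mapsto\frac{1-\epsilon}2x$ and $x\mapsto\frac{1-\epsilon}2x+\frac{1+\epsilon}2$. What is the order of growth of $\arith(M_\epsilon)$ as $\epsilon\to0$?
\end{question}

\begin{question}\label{q2}
Let $F_n$ be the set of infinite continued fractions $[0;a_1,a_2,\ldots]$ with $1\leq a_i\leq n$ for all $i$. What is the order of growth of $\arith(F_n)$ as $n\to\infty$?
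\end{question}

\begin{question}\label{q3}
Let $E\subset\R$ be a compact set with more than one point. Remove its \emph{gaps}, the bounded components of $\R\setminus E$, from its convex hull in order of nonincreasing length. Each gap splits a closed interval into two \emph{bridges}. The Newhouse \emph{thickness} of $E$ is the infimum, over all gaps, of the length of the shorter bridge divided by the length of the gap. How large must $\arith(E)$ be if $E$ has thickness at least $\tau$?
\end{question}

The set $M_\epsilon$ has thickness $\frac{1-\epsilon}{2\epsilon}$, so it is a test case for Question \ref{q3}. Using the potential game, it was shown in \cite[Theorem 2.1]{BFS} that for small $\epsilon$ and large $n$,
\begin{equation}\label{old}
\frac{1/\epsilon}{\log(1/\epsilon)}\lesssim\arith(M_\epsilon)\leq\frac1\epsilon+1,
\qquad
\frac n{\log n}\lesssim\arith(F_n)\lesssim n^2.
\end{equation}
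Chaika \cite{Chaika} had obtained the first lower bound for integer values of $1/\epsilon$. Yavicoli \cite{Yavicoli} later proved that a set of large thickness $\tau$ contains a homothetic copy of every set of at most $c\tau/\log\tau$ points, for an explicit $c>0$; see \cite{FY} for a version in $\R^d$. Recently Sandberg-Clark, Taylor, and Yavicoli \cite{STY} proved that $\arith(M_\epsilon)=4$ for $3-2\sqrt2<\epsilon\leq1/3$. For small $\epsilon$ they quote \eqref{old}, and we know of no earlier improvement to the order of any of its bounds.

The game arguments of \cite{BFS,Yavicoli} first fix a small common difference $t$ and then intersect the $k$ sets $E,E-t,\ldots,E-(k-1)t$. We instead choose the first term $x$ and the difference $t$ together. A gap $U$ of $E$ then forbids the $k$ strips $\{(x,t):x+jt\in U\}$, which point in $k$ different directions. We delete these strips one dyadic scale at a time, and use three facts:
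\begin{itemize}
\item[(a)] The strips of a single scale occupy a proportion $O(k/\tau)$ of the parameter space.
\item[(b)] If each earlier step deleted only a small proportion of the surviving set, then passing from the survivors at one scale to those at a coarser scale costs only a small power of the ratio of the scales.
\item[(c)] The difference between the normalized indicator functions of a thin strip and a concentric thick strip is orthogonal to every such function in another direction.
\end{itemize}
Fact (a) is not enough, since the new strips might concentrate on the surviving set. Facts (b) and (c) will let us rule this out, by an induction on the width of the strips whose errors are summable.

The deletion scheme follows Peres and Schlag \cite{PS}. Fact (c) goes back to Roth's work on Heilbronn's triangle problem \cite{Roth}, and is closely related to the high-low method of Guth, Solomon, and Wang \cite{GSW}, as explained in \cite{CPZ}. Sorting pairs of strips by their angle is C\'ordoba's argument \cite{Cordoba}. The new ingredient is Theorem \ref{thmincidence}, which bounds the incidences on the surviving set with no loss in the number of scales.

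\section{Main results}

We first recall the prediction made in \cite[Section 2]{BFS}. The sets $M_\epsilon$ and $F_n$ have codimensions comparable to $\epsilon$ and $1/n$. If the conditions on the $k$ terms of a progression were independent, their codimensions would add, and progressions would exist up to lengths of order $1/\epsilon$ and $n$ respectively. We prove that progressions of these lengths do exist, and we reduce the upper bound for $F_n$ by a power.

\begin{theorem}\label{thmmain}
For all $0<\epsilon<1$ and $n\geq1$,
\begin{align}
1/\epsilon&\lesssim\arith(M_\epsilon)\leq1/\epsilon+1,\label{main1}\\
n&\lesssim\arith(F_n)\lesssim n^{7/4}.\label{main2}
\end{align}
\end{theorem}

The upper bound in \eqref{main1} is the one from \cite{BFS}, and the other three bounds are new. Thus $\arith(M_\epsilon)\asymp1/\epsilon$, which answers Question \ref{q1}. We do not settle Question \ref{q2}, since the two sides of \eqref{main2} do not match.

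The lower bounds use neither self-similarity nor arithmetic structure. They hold for all thick sets, together with a dimension bound of the form that independence suggests.

\begin{theorem}\label{thmthick}
There is an absolute constant $K$ such that if $E\subset\R$ is a compact set of thickness at least $\tau$ and $k\leq\tau/K$ is a positive integer, then
\[
\dim_H\{(x,t)\in\R\times(0,\infty): x,x+t,\ldots,x+(k-1)t\in E\}\geq2-\frac{Kk}\tau.
\]
In particular, $\arith(E)\gtrsim\tau$.
\end{theorem}

The sets $M_\epsilon$ show that the order $\tau$ is optimal, so this answers Question \ref{q3}.

\begin{remark*}
The proof applies to every finite pattern whose diameter is at most a small multiple of $\tau$ times the least distance between its points; see Theorem \ref{thmperforated}. We do not know whether every pattern of $c\tau$ points must occur.
\end{remark*}

The arguments of \cite{BFS,Yavicoli} give progressions of every sufficiently small common difference. For that stronger conclusion the order $\tau/\log\tau$ is best possible, so the freedom to choose $t$ is essential in Theorem \ref{thmthick}.

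\begin{theorem}\label{thmfixed}
For every sufficiently large $\tau$, there are compact sets of thickness at least $\tau$ and of arbitrarily large diameter in which every arithmetic progression of common difference $1$ has length $\lesssim\tau/\log\tau$.
\end{theorem}

The lower bounds are proved in Sections \ref{secperforated}--\ref{secapplications}. The upper bounds are proved in Section \ref{secupper}, which can be read independently.

\section{Perforated sets}\label{secperforated}

We call a set \emph{$\delta$-separated} if distinct points of it are at distance at least $\delta$, and we write $|S|$ for the length or area of a set $S$. The following definition isolates the property behind the winning strategies in \cite{BFS,Yavicoli}.

\begin{definition}\label{defperforated}
A set $E\subset[0,1]$ is \emph{$\alpha$-perforated} if there are $2^{-j}$-separated sets $G_j\subset[0,1]$, $j\geq0$, such that
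\[
[0,1]\setminus E\subset\bigcup_{j\geq0}\bigcup_{g\in G_j}[g-\alpha2^{-j},g+\alpha2^{-j}].
\]
\end{definition}

\begin{lemma}\label{lemthick}
A compact set with convex hull $[0,1]$ and thickness at least $\tau>0$ is $(1/\tau)$-perforated.
\end{lemma}
\begin{proof}
Every gap $U$ satisfies $\tau|U|\leq1$. Two distinct gaps $U,V$ are separated by a bridge of whichever is removed later, so $\dist(U,V)\geq\tau\min(|U|,|V|)$. We can therefore take $G_j$ to be the set of midpoints of the gaps with $2^{-j}\leq\tau|U|<2^{-j+1}$.
\end{proof}

\begin{lemma}\label{lemFn}
The set $F_n$ is $(2/n)$-perforated.
\end{lemma}
\begin{proof}
Let $G_j$ consist of the reduced fractions $p/q\in[0,1]$ with $2^{j-1}<q^2\leq2^j$. Two of them differ by at least $1/(qq')\geq2^{-j}$. A point $x\in[0,1]\setminus F_n$ either is rational, and so belongs to some $G_j$, or has a partial quotient $a_{i+1}>n$. In the second case the convergent $p_i/q_i$ belongs to some $G_j$, and $|x-p_i/q_i|<1/(a_{i+1}q_i^2)<(2/n)2^{-j}$.
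\end{proof}

\section{An incidence estimate for chains}\label{secincidence}

Let $\Omega=[0,1]\times[1,2]$. A \emph{square of level $i$} is one of the $4^i$ closed dyadic subsquares of $\Omega$ of side $2^{-i}$. By a \emph{power of two} we mean one of $1,2,4,\ldots$

\begin{definition}
A \emph{$\gamma$-chain} is a sequence $\Omega=S_0\supset S_1\supset\cdots\supset S_p$ in which $S_i$ is a union of squares of level $i$, and $|S_{i+1}|\geq2^{-\gamma}|S_i|$ for all $i<p$.
\end{definition}

\begin{theorem}\label{thmincidence}
There is an absolute constant $C_0\geq1$ with the following property. Let $k$ and $D$ be powers of two, and let $N=kD=2^p$. Let $\Theta\subset[0,1)$ be $(1/k)$-separated, let $G\subset[0,3]$ be $(1/D)$-separated, and let $S_0\supset\cdots\supset S_p$ be a $\frac1{40}$-chain. Then
\[
\frac1{|S_p|}\int_{S_p}\#\big\{(\theta,g)\in\Theta\times G:|x+\theta u-g|\leq4/N\big\}\,dx\,du\leq C_0.
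\]
\end{theorem}

For $S_p=\Omega$ this is obvious, as there are $O(N)$ strips, each meeting $\Omega$ in area $O(1/N)$. The point is that $|S_p|$ may be as small as $N^{-1/40}$, and that the chain may depend on $\Theta$ and $G$ in any way. The proof occupies the rest of this section.

\subsection{Strips and counting functions}
Put $\gamma=1/40$ and $m=\min(k,D)$, so that $m^2\leq N$. We use the maximum norm on $\R^2$. We dilate $G$ and the plane by the factor $N$, without changing notation. Thus $G$ is now $k$-separated, $S_0=[0,N]\times[N,2N]$, and squares of level $i$ have side $2^{p-i}$.

For $\ell=(\theta_\ell,g_\ell)\in\Theta\times G$, $r>0$, and $I\subset[0,1)$, let
\[
T_\ell(r)=\{(x,u)\in\R^2:|x+\theta_\ell u-g_\ell|\leq r\},
\qquad
\nu_{I,r}=\sum_{\ell:\,\theta_\ell\in I}\one_{T_\ell(r)},
\qquad
\nu_r=\nu_{[0,1),r}.
\]
We must bound the mean of $\nu_4$ on $S_p$. For $(x,u)\in S_0$, the sets $x+u\Theta$ and $G$ are both $1$-separated, and have at most $k$ and $3D+1$ points respectively. Hence $\nu_4\leq9\min(k,3D+1)\leq36m$ on $S_0$, and we may assume that $m\geq3200$. Let $L_*$ be the largest power of two with $200L_*^2\leq m$. Then
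\begin{equation}\label{Lstar}
L_*\geq4,\qquad L_*^2\asymp m,\qquad 22L_*^4+72mL_*^2\leq N/2.
\end{equation}

For a power of two $A$, let $\II_A$ be the partition of $[0,1)$ into $A$ half-open intervals of equal length, and define
\[
Q_{A,r}=\frac A{r^2}\sum_{I\in\II_A}\nu_{I,r}^2.
\]
If the strips were evenly distributed, $Q_{A,r}$ would be bounded. The inequality $(a+b)^2\leq2(a^2+b^2)$ gives
\begin{equation}\label{monotone}
Q_{A,r}\leq Q_{2A,r},\qquad\text{and hence}\qquad\nu_r=rQ_{1,r}^{1/2}\leq r(1+Q_{A,r}).
\end{equation}

We call $\Delta=|\theta_\ell-\theta_{\ell'}|$ the \emph{angle} of the pair $(\ell,\ell')$. If $\Delta>0$, then $\Pi_{\ell,\ell'}(r)=T_\ell(r)\cap T_{\ell'}(r)$ is a parallelogram whose center $c$ does not depend on $r$, and
\begin{equation}\label{parallelogram}
|\Pi_{\ell,\ell'}(r)|=4r^2/\Delta,\qquad|z-c|\leq3r/\Delta\ \text{ for all }z\in\Pi_{\ell,\ell'}(r).
\end{equation}

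The induction will start from the following pointwise estimate on the band $\Sigma=\R\times[N/2,5N/2]$.

\begin{lemma}\label{lembase}
If $\ell\neq\ell'$ and $T_\ell(L_*^2)\cap T_{\ell'}(L_*^2)$ meets $\Sigma$, then the angle of $(\ell,\ell')$ is at least $1/(4m)$. Consequently $Q_{A,L_*^2}\lesssim1$ on $\Sigma$ for every power of two $A\leq4m$.
\end{lemma}
\begin{proof}
At a point $(x,u)\in\Sigma$ of the intersection,
\[
|(\theta_\ell-\theta_{\ell'})u-(g_\ell-g_{\ell'})|\leq2L_*^2\leq m/100.
\]
The number $|\theta_\ell-\theta_{\ell'}|u$ is either zero or at least $D/2$, and $|g_\ell-g_{\ell'}|$ is either zero or at least $k$. They are not both zero, so by the displayed inequality neither is zero. The angle is therefore at least $1/k$, and also at least $0.99k/u\geq1/(4D)$. This proves the first assertion. It follows that $\nu_{I,L_*^2}\leq4m/A+1\leq8m/A$ on $\Sigma$ for each $I\in\II_A$, so $Q_{A,L_*^2}\leq64m^2/L_*^4\lesssim1$ there.
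\end{proof}

\subsection{Averages along the chain}
For a bounded Borel function $\Phi\geq0$ on $\R^2$ and $v\geq0$, let
\[
\br{\Phi}_v=\sup\left\{\frac1{|S_i|}\int_{S_i}\Phi(z+y)\,dz\;:\;0\leq i\leq p,\ y\in\R^2,\ |y|\leq v\right\}.
\]
This is monotone in $\Phi$ and $v$, and subadditive in $\Phi$. If $v\leq N/2$, it depends only on the restriction of $\Phi$ to $\Sigma$. Let $\Av_\sigma\Phi(z)$ be the mean of $\Phi$ on $z+[-\sigma,\sigma]^2$. Fubini's theorem gives
\begin{equation}\label{fubini}
\br{\Av_\sigma\Phi}_v\leq\br{\Phi}_{v+\sigma}.
\end{equation}
The chain hypothesis is used only through the following reverse inequality.

\begin{lemma}\label{lemsmooth}
If $1\leq\sigma\leq N$, then $\br{\Phi}_v\leq16\sigma^\gamma\br{\Av_\sigma\Phi}_v$.
\end{lemma}
\begin{proof}
Choose $0\leq s\leq p$ with $\sigma/2<2^{p-s}\leq\sigma$. If $P$ is a square of level $s$, then $\int_P\Phi\leq4\sigma^2\Av_\sigma\Phi(z)$ for every $z\in P$, and so $\int_P\Phi\leq16\int_P\Av_\sigma\Phi$. Given $i$, let $i'=\min(i,s)$. The set $S_{i'}$ is a union of squares of level $s$, contains $S_i$, and has area at most $2^{\gamma(p-s)}|S_i|\leq\sigma^\gamma|S_i|$. Therefore
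\[
\frac1{|S_i|}\int_{S_i}\Phi\leq\frac{16\sigma^\gamma}{|S_{i'}|}\int_{S_{i'}}\Av_\sigma\Phi.
\]
Apply this to the translates of $\Phi$, noting that $\Av_\sigma$ commutes with translations.
\end{proof}

Next we count crossings at a given angle. For a power of two $A$, let
\[
W_{A,r}=\sum\one_{\Pi_{\ell,\ell'}(r)},
\]
where the sum is over the ordered pairs whose angle lies in $[\frac1{2A},\frac1A)$.

\begin{lemma}\label{lemcross}
If $1\leq r\leq R$ and $6AR\leq N$, then
\[
\br{W_{A,r}}_v\lesssim(AR)^\gamma\,\frac{r^2}A\,\br{Q_{A,R}}_{v+18AR}.
\]
\end{lemma}
\begin{proof}
Let $\sigma=6AR$, and consider a pair occurring in $W_{A,r}$. By \eqref{parallelogram}, if $\Pi_{\ell,\ell'}(r)$ meets $z+[-\sigma,\sigma]^2$, then all of $\Pi_{\ell,\ell'}(R)$ lies in $z+[-3\sigma,3\sigma]^2$. Comparing the areas of the two parallelograms and summing over pairs, we get
\[
\Av_\sigma W_{A,r}\leq9(r/R)^2\Av_{3\sigma}W_{A,R}.
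\]
For each such pair, $\theta_\ell$ and $\theta_{\ell'}$ lie in equal or adjacent members of $\II_A$. Hence
\[
W_{A,R}\leq3\sum_{I\in\II_A}\nu_{I,R}^2=\frac{3R^2}AQ_{A,R}.
\]
Now use Lemma \ref{lemsmooth} and \eqref{fubini}.
\end{proof}

\subsection{Proof of Theorem \ref{thmincidence}}
For powers of two $L$ with $4\leq L\leq L_*$, let
\[
X_L=\br{Q_{L,L^2}}_{20L^4}^{1/2},\qquad Y_L=\max(1,X_L,X_{2L},\ldots,X_{L_*}).
\]
By \eqref{Lstar} and Lemma \ref{lembase}, we have $Y_{L_*}\lesssim1$.

\begin{claim}\label{claimstep}
There is an absolute constant $C$ such that $X_L\leq(1+CL^{-1/8})Y_{2L}$ whenever $4\leq L\leq L_*/2$.
\end{claim}
\begin{proof}
Write $r=L^2$, $\sigma=L^4$, and $Y=Y_{2L}$, and note that $4r=(2L)^2\leq L_*^2$. Let
\[
\psi_\ell=\one_{T_\ell(r)}-\tfrac14\one_{T_\ell(4r)},
\qquad
V=\sum_{I\in\II_L}\big(\nu_{I,r}-\tfrac14\nu_{I,4r}\big)^2
=\sum_{I\in\II_L}\ \sum_{\ell,\ell':\,\theta_\ell,\theta_{\ell'}\in I}\psi_\ell\psi_{\ell'}.
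\]
The Euclidean triangle inequality in $\R^L$ and \eqref{monotone} give the pointwise bound
\[
Q_{L,r}^{1/2}\leq Q_{L,4r}^{1/2}+(V/L^3)^{1/2}\leq Q_{2L,4r}^{1/2}+(V/L^3)^{1/2}.
\]
Applying Minkowski's inequality on each translate of each $S_i$, we obtain
\[
X_L\leq X_{2L}+\big(\br V_{20\sigma}/L^3\big)^{1/2}.
\]
So it suffices to prove that
\begin{equation}\label{goal}
\br V_{20\sigma}\lesssim L^{11/4}Y^2.
\end{equation}

Let $\chi(z)=\sigma^{-2}\max(0,2-|z|/\sigma)$. This function has Lipschitz constant $\sigma^{-3}$, and
\[
\Av_\sigma\Phi\leq\chi*\Phi\leq32\Av_{2\sigma}\Phi\qquad\text{for all }\Phi\geq0.
\]
Since $V\geq0$, Lemma \ref{lemsmooth} yields
\begin{equation}\label{Vsmooth}
\br V_{20\sigma}\lesssim L^{4\gamma}\br{\chi*V}_{20\sigma}.
\end{equation}
Write $V=V_1+V_2+V_3$. Here $V_1$ contains the terms with $\ell=\ell'$, $V_2$ contains the terms of angle at least $L^{-3/2}$, and $V_3$ contains the rest.

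\medskip
\noindent\emph{Diagonal terms.} By \eqref{monotone} we have $0\leq V_1\leq\nu_{4r}\leq4L^2(1+Q_{2L,4r})$. Since $22\sigma\leq20(2L)^4$, it follows from \eqref{fubini} that
\begin{equation}\label{V1}
\br{\chi*V_1}_{20\sigma}\lesssim L^2Y^2.
\end{equation}

\medskip
\noindent\emph{Large angles.} Take a pair occurring in $V_2$, and let $c$ be the center of $\Pi=\Pi_{\ell,\ell'}(4r)$. In the linear coordinates $x+\theta_\ell u$ and $x+\theta_{\ell'}u$, the function $\psi_\ell\psi_{\ell'}$ is a product of two functions of one variable, each of integral zero. Thus $\int\psi_\ell\psi_{\ell'}=0$, and
\[
\chi*(\psi_\ell\psi_{\ell'})(z)=\int_\Pi\big(\chi(z-y)-\chi(z-c)\big)\psi_\ell(y)\psi_{\ell'}(y)\,dy.
\]
By \eqref{parallelogram}, every $y\in\Pi$ satisfies $|y-c|\leq12L^{7/2}=12L^{-1/2}\sigma$. The integral therefore has absolute value at most $12L^{-1/2}\sigma^{-2}|\Pi|$. It vanishes unless $|z-c|\leq14\sigma$, and in that case $\Pi\subset z+[-26\sigma,26\sigma]^2$. Hence
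\[
|\chi*(\psi_\ell\psi_{\ell'})|\lesssim L^{-1/2}\Av_{26\sigma}\one_\Pi.
\]
The sum of the functions $\one_\Pi$ over the pairs in $V_2$ is at most $\sum_{I\in\II_L}\nu_{I,4r}^2\leq16L^3Q_{2L,4r}$. Since $46\sigma\leq20(2L)^4$, we conclude from \eqref{fubini} that
\begin{equation}\label{V2}
\br{|\chi*V_2|}_{20\sigma}\lesssim L^{5/2}Y^2.
\end{equation}

\medskip
\noindent\emph{Small angles.} We have $\br{|\chi*V_3|}_{20\sigma}\lesssim\br{|V_3|}_{22\sigma}$, and by \eqref{Lstar} the right-hand side only involves points of $\Sigma$. On $\Sigma$, Lemma \ref{lembase} shows that
\[
|V_3|\leq\sum_AW_{A,4r},
\]
where $A$ runs over the powers of two with $L^{3/2}/2<A<4m$. Since $L\geq4$, each such $A$ is at least $2L$. We apply Lemma \ref{lemcross} with $4r$ in place of $r$ and with $R=\min(A,L_*)^2$. This is allowed because $R\geq4r$ and $6AR\leq24mL_*^2\leq N$. As $AR\leq A^3$, we get
\[
\br{W_{A,4r}}_{22\sigma}\lesssim A^{3\gamma-1}L^4\br{Q_{A,R}}_{22\sigma+18AR}.
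\]
If $A\leq L_*$, then $22\sigma+18AR\leq\frac{22}{16}A^4+18A^3\leq20A^4$, so the last factor is at most $X_A^2\leq Y^2$. If $A>L_*$, then $22\sigma+18AR\leq N/2$ by \eqref{Lstar}, so the last factor is $\lesssim1$ by Lemma \ref{lembase}. Summing the geometric series in $A$ gives
\begin{equation}\label{V3}
\br{|\chi*V_3|}_{20\sigma}\lesssim L^4\big(L^{3/2}\big)^{3\gamma-1}Y^2=L^{5/2+9\gamma/2}Y^2.
\end{equation}

Together, \eqref{Vsmooth}--\eqref{V3} show that $\br V_{20\sigma}\lesssim L^{5/2+17\gamma/2}Y^2$. Since $17\gamma/2<1/4$, this proves \eqref{goal}, and with it Claim \ref{claimstep}.
\end{proof}

The claim implies that $Y_L\leq(1+CL^{-1/8})Y_{2L}$, and hence
\[
Y_4\leq Y_{L_*}\prod_{a\geq2}\big(1+C2^{-a/8}\big)\lesssim1.
\]
By \eqref{monotone} we have $\nu_4\leq\nu_{16}\leq16(1+Q_{4,16})$, so the mean of $\nu_4$ on $S_p$ is at most $16(1+Y_4^2)\lesssim1$. This proves Theorem \ref{thmincidence}.\qed

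\section{Applications of the incidence estimate}\label{secapplications}

\subsection{Patterns in perforated sets}
We return to the undilated square $\Omega$. All of our lower bounds are special cases of the following result.

\begin{theorem}\label{thmperforated}
There is an absolute constant $K$ with the following property. Let $E\subset[0,1]$ be $\alpha$-perforated, let $k\geq1$, and let $\Theta\subset[0,1)$ be $(1/k)$-separated. If $Kk\alpha\leq1$, then
\[
\dim_H\{(x,u)\in\R\times(0,\infty):x+u\Theta\subset E\}\geq2-Kk\alpha.
\]
\end{theorem}
\begin{proof}
After increasing $k$ and $\alpha$ by factors of at most $2$, we may assume that $k$ and $1/\alpha=2^a$ are powers of two. Let $\gamma=64C_0k\alpha$. By taking $K$ large we may assume that $k\alpha$ is so small that
\begin{equation}\label{small}
k\alpha\leq1/2,\qquad\gamma\leq1/40,\qquad(k\alpha)^{-\gamma}\leq2.
\end{equation}
It is enough to prove that the dimension is at least $2-\gamma$.

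Let $G_j$ be as in Definition \ref{defperforated}, and put
\[
B_j(w)=\{(x,u)\in\Omega:|x+\theta u-g|\leq w\alpha2^{-j}\text{ for some }\theta\in\Theta,\ g\in3G_j\}.
\]
Let $Z=\Omega\setminus\bigcup_jB_j(3)$. If $(x,u)\in Z$, then $\frac x3+\frac u3\Theta\subset E$. So it suffices to show that $Z$ has positive $(2-\gamma)$-dimensional Hausdorff measure. Suppose that it does not. Then $Z$ is covered by a countable, possibly empty, family $\mathcal C$ of dyadic subsquares of $\Omega$ with
\begin{equation}\label{cover}
\sum_{P\in\mathcal C}\operatorname{side}(P)^{2-\gamma}\leq\gamma/36.
\end{equation}
No member of $\mathcal C$ has level $0$.

Let $S_0=\Omega$. Given $S_i$, divide it into squares of level $i+1$, and discard
\begin{itemize}
\item[(A)] those that meet a member of $\mathcal C$ of level $i+1$, and
\item[(B)] if $i\geq a$, those that meet $B_{i-a}(3)$.
\end{itemize}
Let $S_{i+1}$ be the union of the remaining squares. We show by induction that $S_0,\ldots,S_i$ is a $\gamma$-chain for every $i$. Assume this for some $i$, so that in particular $|S_i|\geq2^{-\gamma i}$.

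A square meets at most nine squares of its own level. By \eqref{cover}, the area discarded under (A) is therefore at most $9\cdot2^{-\gamma(i+1)}\gamma/36\leq\frac\gamma4|S_i|$.

Now suppose that $i\geq a$. Let $j=i-a$, $D=2^j$, and $N=kD=2^p$. Then $2^{i-p}=1/(k\alpha)$, so $p<i$, and by \eqref{small},
\[
|S_p|\leq2^{\gamma(i-p)}|S_i|\leq2|S_i|.
\]
The squares discarded under (B) have side $\alpha2^{-j}/2$, so they lie in $B_j(4)\cap S_p$. The set $B_j(4)$ is made up of the strips $|x+\theta u-g|\leq4k\alpha/N$. If one of these strips meets a square $P$ of level $p$, then it covers an area at most $8k\alpha|P|$ of $P$, and $|x+\theta u-g|\leq4/N$ throughout $P$. Theorem \ref{thmincidence}, applied to $G=3G_j$ and the chain $S_0,\ldots,S_p$, now gives
\[
|B_j(4)\cap S_p|\leq8k\alpha C_0|S_p|\leq16C_0k\alpha|S_i|=\tfrac\gamma4|S_i|.
\]
Hence in all cases $|S_{i+1}|\geq(1-\gamma/2)|S_i|\geq2^{-\gamma}|S_i|$, which completes the induction.

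The sets $S_i$ are nonempty, compact, and nested, so they have a common point. By (B) this point lies in $Z$, and by (A) it lies in no member of $\mathcal C$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmthick} and of the lower bounds in Theorem \ref{thmmain}}
Take $\Theta=\{0,1/k,\ldots,(k-1)/k\}$, so that $x+u\Theta$ is a progression of length $k$ with common difference $t=u/k$. In Theorem \ref{thmthick} we may assume, after an affine change of variable, that $E$ has convex hull $[0,1]$. That theorem then follows from Lemma \ref{lemthick} and Theorem \ref{thmperforated}. Taking $E=M_\epsilon$ and $\tau=\frac{1-\epsilon}{2\epsilon}$ gives the lower bound in \eqref{main1} for small $\epsilon$. In the same way, Lemma \ref{lemFn} gives $\arith(F_n)\geq\lfloor n/(2K)\rfloor$, which is the lower bound in \eqref{main2} for large $n$. For the remaining $\epsilon$ and $n$ these bounds hold because the sets are nonempty.\qed

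\section{Upper bounds}\label{secupper}

\subsection{Proof of the upper bounds in Theorem \ref{thmmain}}
For completeness we recall the argument of \cite{BFS} for \eqref{main1}. A progression in $M_\epsilon$ of length $k\geq2$ and difference $t>0$ crosses the central gap of the smallest construction interval $I$ that contains it. Thus $t\geq\epsilon|I|$ and $(k-1)t\leq|I|$, so $k\leq1/\epsilon+1$.

A progression in $F_n$ can step over each individual gap until its length is of order $n^2$. To do better, we show that it cannot step over many consecutive gaps. This amounts to finding an integer point close to a hyperbola. Write $\|\cdot\|$ for the distance to the nearest integer.

\begin{lemma}\label{lemcurve}
Let $0<\lambda\leq1$, let $J$ be a compact interval of length $H\geq\lambda^{-2/3}$, and let $f\in C^3(J)$ satisfy $\lambda\leq|f'''|\leq16\lambda$. Then there is an integer $m\in J$ such that
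\[
\|f(m)\|\lesssim\lambda^{1/5}+H^{-1/4}.
\]
\end{lemma}

As in the method of Bombieri and Iwaniec \cite{BI}, we expand $f$ at a point where $f''/2$ is rational. We take the denominator to be the square of a prime, which makes the quadratic part of $f$ linear modulo $1$ along a progression.

\begin{proof}
By shortening $J$, it suffices to treat the case $H\leq\lambda^{-4/5}$ and to obtain the bound $O(H^{-1/4})$. Since $H\geq1$, the interval contains an integer, so we may assume that $H$ is large. Now $H^{-3/2}\leq\lambda\leq H^{-5/4}$, so $H^{1/8}\leq(\lambda H)^{-1/2}\leq H^{1/4}$. By Bertrand's postulate there is an odd prime $s$ with
\[
4(\lambda H)^{-1/2}\leq s\leq8(\lambda H)^{-1/2}.
\]
Let $R=8H^{1/4}/s$. Then $1\leq R\leq2H^{1/8}<s$.

On the left half of $J$, the values of $f''/2$ fill an interval of length at least $\lambda H/4\geq4/s^2$. So this half contains a point $y_0$ with $f''(y_0)/2=A/s^2$, where $A$ is an integer not divisible by $s$. By Dirichlet's theorem there are coprime integers $v,r$ with $1\leq r\leq R$ and
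\[
|s^2f'(y_0)-2Ay_0-v/r|\leq1/(rR).
\]
Let $P(y)=(Ary^2+vy)/(rs^2)$ and $\phi=f-P$. Then
\begin{equation}\label{phi}
|\phi'(y_0)|\leq\frac1{rRs^2},\qquad\phi''(y_0)=0,\qquad\phi'''=f'''.
\end{equation}

Since $s\nmid2Ar$, there are integers $l,e$ with $2Arl+v=se$. As $v$ is coprime to $r$, so is $e$. For all $i\in\Z$ we have
\[
P(l+si)=P(l)+Ai^2+ei/r.
\]
Thus on any $r$ consecutive terms of $l+s\Z$, the polynomial $P$ takes every value in $P(l)+\frac1r\Z$ modulo $1$.

Let $w=5(\lambda r)^{-1/3}$, so that $H^{3/8}\leq w\leq5H^{1/2}$. Since $H$ is large, we have $rs\leq8H^{1/4}\leq w$ and $[y_0,y_0+2w]\subset J$. The mean value theorem for third differences gives
\[
\big|\phi(y_0+w)-3\phi(y_0+\tfrac23w)+3\phi(y_0+\tfrac13w)-\phi(y_0)\big|\geq\lambda(w/3)^3>4/r.
\]
So $\phi([y_0,y_0+w])$ is an interval of length greater than $1/r$, and there is $y_1\in[y_0,y_0+w]$ with $P(l)+\phi(y_1)\in\frac1r\Z$. By the previous paragraph, some integer $m\in[y_1,y_1+rs]$ satisfies $P(m)+\phi(y_1)\in\Z$. Using \eqref{phi} to bound $\phi'$ on $[y_0,y_0+2w]$, we find that
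\[
\|f(m)\|\leq|\phi(m)-\phi(y_1)|\leq rs\left(\frac1{rRs^2}+32\lambda w^2\right)=\frac1{Rs}+800(s^3\lambda r)^{1/3}.
\]
Finally, $Rs=8H^{1/4}$ and $s^3\lambda r\leq(s^2\lambda)(sR)\leq512H^{-3/4}$, so both terms are $O(H^{-1/4})$.
\end{proof}

Now consider a progression in $F_n$ of length $k\geq2$ and difference $t>0$. Following \cite{BFS}, let $a_1,\ldots,a_d$, with $d\geq0$, be the longest initial string of partial quotients common to its terms. Write each term as $x=[0;a_1,\ldots,a_d,y]$ with $1<y<n+1$. In terms of the convergents,
\[
x=\frac{p_d}{q_d}+\frac{(-1)^d}{q_d^2(y+a)},\qquad a=\frac{q_{d-1}}{q_d}\in[0,1],
\]
where $q_{-1}=0$. So for $T=1/(q_d^2t)$ and a suitable $\beta\in\R$, the decreasing function
\[
f(y)=\frac T{y+a}+\beta
\]
maps these $k$ values of $y$ onto $\{0,\ldots,k-1\}$. Let $J_0=[y_-,y_+]$ be their convex hull. By the maximality of $d$, it contains an integer.

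Put $\eta=1/(n+2)$. The fractional part of each of the $k$ values of $y$ belongs to $F_n$, which is contained in $(\eta,1-\eta)$. These values are the only points of $J_0$ at which $f$ is an integer, so
\begin{equation}\label{avoid}
f(y)\notin\Z\quad\text{whenever }y\in J_0\text{ and }\|y\|\leq\eta.
\end{equation}

Let
\[
Z=y_-+a,\qquad J=J_0\cap[y_-,y_-+Z],\qquad H=|J|,\qquad b=T/Z^2,\qquad\lambda=\frac{3b}{8Z^2}.
\]
Then $1<Z<n+2$ and $H\leq Z$. On $J$ we have $Z\leq y+a\leq2Z$, and so
\[
b/4\leq|f'|\leq b,\qquad\lambda\leq|f'''|\leq16\lambda.
\]
Moreover, $k-1\leq bH$. This is clear if $J=J_0$, and otherwise $H=Z$ and $k-1\leq T/Z=bH$. It remains to prove that $bH\lesssim n^{7/4}$.

The interval $J$ contains $[\lceil y_-\rceil-\eta,\lceil y_-\rceil]$, on which $f$ takes no integer value by \eqref{avoid}. Hence $b\eta/4<1$, that is, $b\lesssim n$. We may therefore assume that $n$ is large and that $H>n^{3/4}$. Then $\lambda\lesssim n/H^2<n^{-1/2}$, so $\lambda\leq1$. Let $J'$ be obtained from $J$ by removing an interval of length $1$ from each end, so that $|J'|\geq H/2$. By \eqref{avoid},
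\begin{equation}\label{far}
\|f(m)\|\geq b\eta/4\gtrsim b/n\qquad\text{for all }m\in J'\cap\Z.
\end{equation}

If $|J'|<\lambda^{-2/3}$, then $\lambda\lesssim H^{-3/2}$, and
\[
bH\asymp\lambda Z^2H\lesssim n^2H^{-1/2}\leq n^{13/8}.
\]
Otherwise Lemma \ref{lemcurve} applies on $J'$, and \eqref{far} shows that $b/n\lesssim H^{-1/4}$ or $b/n\lesssim(b/Z^2)^{1/5}$. In the first case $bH\lesssim nH^{3/4}\lesssim n^{7/4}$. In the second case $b\lesssim n^{5/4}Z^{-1/2}$, so $bH\lesssim n^{5/4}Z^{1/2}\lesssim n^{7/4}$. This completes the proof of Theorem \ref{thmmain}.\qed

\subsection{Proof of Theorem \ref{thmfixed}}
Let $p$ be the least positive integer with $p2^{p-1}>\tau$. For large $\tau$ we have $2^p\asymp\tau/\log\tau$ and $2^p<\tau$. For $i\in\Z$ let $d_i=\gcd(i,2^p)$. Since
\[
\sum_{i=1}^{2^p}d_i=p2^{p-1}+2^p>\tau,
\]
the circle $\R/\Z$ can be covered by open arcs of lengths $d_i/\tau<1$, $1\leq i\leq2^p$. Lift the $i$th arc to an open interval $U_i\subset[4i,4i+2]$, and extend this definition to all $i\in\Z$ by $U_{i+2^p}=U_i+2^{p+2}$. A progression with difference $1$ and $2^{p+2}$ terms represents an entire coset of $\Z$ modulo the period $2^{p+2}$, so it meets $\bigcup_iU_i$.

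For $i\neq i'$, the number $\min(d_i,d_{i'})$ divides $i-i'$, and therefore
\[
\dist(U_i,U_{i'})\geq4|i-i'|-2\geq\min(d_i,d_{i'})=\tau\min(|U_i|,|U_{i'}|).
\]
Given a positive integer $h$, let $E$ be the part of $\R\setminus\bigcup_iU_i$ between $U_0$ and $U_{h2^p}$. These two intervals have the maximal length $2^p/\tau$. So each bridge of a gap $U_i$ of $E$ ends at an interval $U_{i'}$ at least as long as $U_i$, and $E$ has thickness at least $\tau$. Its diameter tends to infinity with $h$, and its progressions of difference $1$ have fewer than $2^{p+2}\lesssim\tau/\log\tau$ terms.\qed

\end{document}
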